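# A proof of the maximally compact conjecture for relativistic stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider radially stable static stars in general relativity whose squared sound speed is at most $s\le1$. We prove that the largest compactness $M/R$ and the largest fractional binding energy are attained only by the maximum-mass star of the linear equation of state $p=s(\rho-q)$. For $s=1$ this is the causal limit $R\gtrsim2.82\,GM/c^2$ used for neutron stars. We also prove the conjectured minimum radius at every mass for a given maximum mass, and the conjecture of Rezzolla and Ecker that the most massive star of a sequence is the most compact. The equation of state need not be continuous.

## 1. Results

### Setting

We use geometric units, and $\rho,p$ denote $4\pi$ times the energy density and the pressure. A dot means $r\,d/dr$. The Tolman–Oppenheimer–Volkoff equations are
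$$
\dot m=r^3\rho,\qquad \dot p=-(\rho+p)a,\qquad a=\frac{m+r^3p}{r-2m}. \tag{1}
$$
The metric is $-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$ and $\dot\mu=a$. Put $w=1/(\rho+p)$.

Fix $s\in(0,1]$ and $k=1/s$. An equation of state is *admissible* if
$$
\rho(p)=kp+\sigma(p),
$$
where $\sigma:(0,\infty)\to(0,\infty)$ is nondecreasing and left-continuous. This is the condition $0\le dp/d\rho\le s$, with first-order phase transitions allowed.

A *star* is a Lipschitz solution of (1) on a finite interval $[0,R]$ with $m(0)=0$, $p(0)=p_c>0$, first zero of $p$ at $R$, and $2m<r$ on $(0,R]$. It satisfies $\int_0^{p_c}w\,dp=\mu(R)-\mu(0)<\infty$, so requiring $\sigma>0$ rather than $\sigma\ge0$ loses nothing. Its mass is $M=m(R)$. Its *rest mass*, the baryon number times the chemical potential at zero pressure, is
$$
M_0=\int_0^R r^2(\rho+p)e^{\lambda+\mu-\mu(R)}\,dr .
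$$

Let $\xi$ be a radial displacement and $\Delta p$ its Lagrangian pressure perturbation. Put $V=r^2e^{-\mu}\xi$ and $\Pi=-e^{\lambda+2\mu}\Delta p$. Chandrasekhar's energy [3] is
$$
\mathcal Q[\Pi]=\int\Pi^2\,d\nu-\int_0^R gV^2\,dr,\qquad V(r)=\int_{(0,r]}\Pi\,d\nu, \tag{2}
$$
where
$$
d\nu=\frac{r^3e^{-\lambda-2\mu}}{a}\,d(we^{-\mu}),\qquad g=\frac{e^{\lambda+3\mu}G}{wr^4},\qquad G=e^{2\lambda}-1+2a+a^2 .
$$
The measure $\nu$ is positive on every interval. For a smooth equation of state, the first term of (2) is the usual $\int e^{\lambda+3\mu}r^{-2}(\rho+p)\frac{dp}{d\rho}(\partial_rV)^2dr$. At a density jump, (2) contains the standard junction condition for phases in equilibrium.

A star is *stable* if $\mathcal Q[\Pi]\ge0$ for all $\Pi\in C_c(0,R)$. Marginal stability is included. As usual, the perturbations obey the same equation of state as the star.

The *linear* equations of state are those with $\sigma\equiv q>0$. For them, $M$ and $M/R$ increase with $p_c$ up to a first critical point of $M$ (Section 3). We call these stars, endpoint included, the *rising branch*. The endpoint is the *extremal star*. By scaling, its mass is $M_*(q)=q^{-1/2}M_*(1)$, and on the rising branch
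$$
M/R=\mathfrak c\big(M/M_*(q)\big).
$$
Here $\mathfrak c$ is continuous and strictly increasing on $(0,1]$ and depends only on $s$. Let $C_s=\mathfrak c(1)$, and let $E_s$ be the ratio $M_0/M$ of the extremal star.

### Previous results

Buchdahl [2] proved $M/R\le4/9$. Barraco and Hamity [1] obtained $3/8$ under the dominant energy condition. For $s=1$, Fujisawa, Saida, Yoo and Nambu [5] obtained $M/R\lesssim0.36364$ by a variational argument and numerical integration. That value is attained by an unstable star, so any improvement must use stability.

For stable stars, Lindblom [14] studied the largest redshift numerically. Haensel and Zdunik [8] and Koranda, Stergioulas and Friedman [10] argued on physical and numerical grounds that the linear equation of state is extremal; see also [7]. This is the *maximally compact conjecture* [13]. It comprises three assertions.

1. Stable stars satisfy $M/R\le C_s$.
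2. For a given maximum mass, the linear equation of state gives the smallest radius at every mass [4, 12].
3. The extremal star has the largest fractional binding energy [12].

Separately, Rezzolla and Ecker [16] conjectured that for any equation of state the maximum-mass star is the most compact star of the sequence leading up to it. They verified this for explicit solutions, for broken power laws, and numerically. I know of no previous general proof of these four statements.

### New results

**Theorem 1.** *Let $S$ be a stable star for an admissible equation of state. There is a unique $\bar q>0$ whose rising branch contains a star with the same mass and radius as $S$. We have $\sigma(0+)\le\bar q\le\sigma(p_c)$, and the rest mass of that star is at least that of $S$. Moreover,*
$$
M/R\le C_s,\qquad M_0/M\le E_s .
$$
*Equality holds in either bound if and only if $S$ is an extremal star. Extremal stars are stable.*

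**Theorem 2.** *Let $S$ be a star of mass $M$ and radius $R$ for an admissible equation of state. Suppose that every smaller central pressure gives a star of mass at most $M$. Then $S$ is stable. The mass $M_1$ and radius $R_1$ of each star of smaller central pressure, stable or not, satisfy*
$$
\frac{M_1}{R_1}\le\frac MR,\qquad R_1\ge\frac{M_1}{\mathfrak c(M_1/M)} .
$$

Take $S$ to be the maximum-mass star. The first inequality is then the Rezzolla–Ecker conjecture, and the second is assertion 2. The second is an equality for linear equations of state.

The theorems also show that $M_*(q)$ is the global maximum mass for $\sigma\equiv q$. To see this, apply them to the heaviest star with $p_c$ below any given bound.

The constants are defined exactly by the linear equation of state. Their numerical values, taken from [12] and not used in the proofs, are:

| $s$ | $1/C_s$ | $E_s$ |
|---|---|---|
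| $1$ | $2.824$ | $1.32$ |
| $1/3$ | $3.696$ | $1.20$ |

### Method

Hao and Xu [9], following Hadžić–Lin [6] and Lam [11], differentiate a family of liquid stars with respect to its central parameter. The resulting *marginal displacement* solves the linearized equation, and its boundary defect is a multiple of the derivative of the mass. They use it to prove a turning point principle for one fixed equation of state.

We use the marginal displacement of the linear family to test stars with every other equation of state. At each radius of $S$ we choose the linear star with the same $r,m,p$. The slopes of the corresponding marginal displacements form a subsolution of the Riccati equation governing the stability of $S$. This rests on a monotonicity property of the linear family, Proposition 6.

## 2. Pressure as the independent variable

Define
$$
x=e^{2\lambda}-1,\qquad b=\frac{r^3(\rho+p)}{r-2m},\qquad \beta=\frac ba,\qquad n=2-\frac xa=\frac{2r^3p}{m+r^3p}.
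$$
Then $G=a(4+a-n)$, and (1) gives
$$
\begin{gathered}
\dot\lambda=b-a,\qquad \dot a=a\,[\beta(1+a)+n-1-2a],\\
\dot n=n(3-n)-\beta(n+2a-an).
\end{gathered}\tag{3}
$$
The density decreases outward, so $kp<\rho\le3m/r^3$. Hence
$$
0\le n<\frac6{k+3}\le\frac32,\qquad \beta\le3-n,\qquad \frac{2a}{1+3s}<x\le2a . \tag{4}
$$
At the centre, $a=0$ and $\beta=3-n$.

Since $m/r^3$ decreases, integration of $\dot\mu\ge m/(r-2m)$ gives $\mu(r)-\mu(0)\ge\lambda(r)/2$. Thus
$$
\frac{r^2\rho}3\le\lambda\le2\int_{p}^{p_c}w\,dp . \tag{5}
$$
In particular, a solution continues as long as $p>0$.

Let $H=m+r^3p/3$. For $\lambda,H>0$ and $p\ge0$, the equation $e^{-2\lambda}=1-2H/r+2pr^2/3$ determines $r$ smoothly, with
$$
\partial_\lambda\ln r=-\frac1a,\qquad \partial_H\ln r=\frac1{a(r-2m)} . \tag{6}
$$
**A prime will mean $-d/dp$**, so it is an outward derivative. System (1) becomes
$$
H'=A,\qquad \lambda'=B-w(p),\qquad A=r^3\Big(\frac1a-\frac13\Big),\qquad B=\frac{r^2e^{2\lambda}}a . \tag{7}
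$$
The functions $A,B$ of $(\lambda,H,p)$ are smooth and do not depend on the equation of state. Also
$$
A_\lambda=-r^3G/a^3<0 . \tag{8}
$$

**Lemma 3.** *Each $p_c>0$ determines a unique solution of (1). It depends continuously on $p_c$, locally uniformly for $0<p<p_c$, and up to $p=0$ when it is a star.*

*Proof.* Away from the centre this is standard theory for (7). Near the centre put $y=r^2$ and $\bar m=m/r^3$. Then
$$
y'=\frac{2w(1-2\bar my)}{\bar m+p},\qquad
\bar m=\frac{\rho(p_c)}3+\frac1{2y^{3/2}}\int_p^{p_c}(\rho-\rho(p_c))\,y^{1/2}y'\,dp .
$$
For two solutions, let $\theta$ be the essential supremum of $|\ln(y_1'/y_2')|$ on $(p_c-\epsilon,p_c)$. It is bounded for small $\epsilon$. We have $|\ln(y_1/y_2)|\le\theta$, and left-continuity of $\rho$ gives $|\bar m_1-\bar m_2|\le o(1)\theta$ as $\epsilon\to0$. So $\theta\le o(1)\theta$, which proves uniqueness.

Solutions with nearby central pressures are uniformly Lipschitz in $r$ near the centre and satisfy $dp/dr\le-cr$ for some $c>0$. A subsequential limit therefore meets the jumps of $\rho$ at only countably many radii, and so solves (1). Uniqueness gives continuity. The same compactness argument with smoothed $\sigma$ gives existence. ∎

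### Jacobi fields

A *Jacobi field* is a nonzero solution $(\delta\lambda,\delta H)$ of the linearization of (7) along a star, with no condition at the centre. It extends to $p=0$. By (8), the zeros of $\delta H$ are simple.

Where $\delta H\ne0$, write $Lf=(r-2m)\,\delta f/\delta H$ for the normalized variation of $f$ at fixed $p$. Define
$$
\begin{gathered}
\omega=L\lambda,\qquad \psi=1-\beta(1-\omega),\qquad \Psi=a\omega+n(1-\omega),\\
\eta=\Psi+3\omega-2,\qquad \chi=a\omega-\eta=(3-n)(1-\omega)-1 .
\end{gathered}
$$
From (6) and the definitions,
$$
L\ln r=\frac{1-\omega}a,\quad La=(1+a)\omega+\Psi,\quad aLn=n\chi,\quad aL\beta=\beta\chi . \tag{9}
$$
The linearization of (7) now reads
$$
\frac{(\delta H)^{\cdot}}{\delta H}=\beta[(4+a-n)(1-\omega)-1-2a],\qquad
(\delta\lambda)^{\cdot}=\frac{\beta\chi\,\delta H}{r-2m}. \tag{10}
$$
Together with (3), this gives
$$
\dot\omega=\mathcal R(\omega):=(1+2a)\omega+\beta(\omega-1)\big[(4+a-n)\omega-2+n\big], \tag{11}
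$$
$$
\dot\Psi=(\beta\Psi-n)(\eta+\omega-1). \tag{12}
$$
The square bracket in (11) equals $\eta+\omega$.

The next lemma is Jacobi's criterion in this setting.

**Lemma 4.** *A star is stable if and only if it has a Jacobi field with $\delta H>0$ for $0<r<R$.*

*Proof.* Given a Jacobi field, set
$$
\Pi_0=\frac{ae^{\lambda+2\mu}}{r^3}\,\delta H,\qquad V_0=e^{-\mu}(w\,\delta H-r^2\delta r).
$$
Linearizing $wH'=(r^3/3)'-wr^3/3$ and using $\mu'=w$ gives $(e^{-\mu}r^2\delta r)'=we^{-\mu}\delta H'$. Where $\delta H\neq0$ we have $V_0=e^{-\mu}w\psi\,\delta H$, and (3), (10) give $\dot\Pi_0/\Pi_0=-G\psi/a$. Hence
$$
dV_0=\Pi_0\,d\nu,\qquad d\Pi_0=-gV_0\,dr .
$$

Suppose $\Pi_0$ has consecutive zeros $r_1<r_2$ in $(0,R)$, and take $\Pi=\Pi_0\mathbf 1_{[r_1,r_2]}$. Then $V=V_0-V_0(r_1)$ on $[r_1,r_2]$, and $V$ is a nonzero constant beyond $r_2$. Since $\int_{r_1}^{r_2}gV_0\,dr=0$,
$$
\int\Pi^2d\nu=\int_{r_1}^{r_2}gV_0^2\,dr\le\int_{r_1}^{r_2}gV^2\,dr .
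$$
Thus $\mathcal Q[\Pi]<0$.

On a stable star, therefore, a field with $\delta H(r_1)=0$ can be taken to have $\delta H>0$ on $(r_1,R)$. Normalize it at a fixed radius and let $r_1\to0$ along a subsequence. The limit has $\delta H\ge0$, and hence $\delta H>0$ because zeros are simple.

Conversely, suppose $\Pi_0>0$. Then $V_0$ increases. It cannot be negative: since $g\ge cr^{-2}$ near the centre, that would force $\Pi_0\to-\infty$ there. So
$$
V_0(r)\ge\int_{(0,r]}\Pi_0\,d\nu,\qquad \Pi_0(r)\ge\int_r^RgV_0\,dr .
$$
For any test function $\Pi$, Cauchy–Schwarz gives $V^2\le V_0\int_{(0,r]}\Pi^2\Pi_0^{-1}d\nu$. Multiplying by $g$ and applying Fubini's theorem gives $\mathcal Q[\Pi]\ge0$. ∎

## 3. The linear family

In this section $\rho=kp+q$, so that
$$
\dot b=b\,[2+2b-(k+3)a].
$$
The functions $m/r^3$ and $p$ are smooth in $(r^2,p_c,q)$ up to the centre, by the standard theory of this singular initial value problem [15]. Expansions at the centre may therefore be differentiated.

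For $q>0$ every solution is a star, by (5). For $q=0$ the pressure stays positive for all $r$. Indeed, if $p\to0$ at a finite radius, then $\rho\to0$ and $m/r$ eventually decreases. So $a$ stays bounded, contradicting $\dot p=-(k+1)ap$.

We repeatedly use the following *first-zero argument*: a function that is positive near the centre stays positive if its derivative would be positive at a first zero.

Let $\partial$ denote $\partial/\partial p_c$ at fixed $r$, and let $\delta$ denote the same derivative at fixed $p$. Then $(\delta\lambda,\delta H)$ is a Jacobi field. Its displacement $\xi=w\,\partial m/r^2$ is, up to normalization, the marginal displacement of [9]. We have
$$
\delta H=\partial m+\frac{r^3\partial p}a,\qquad (\partial m)^{\cdot}=ka(\delta H-\partial m).
$$

Call a point $(q,p_c,r)$ with $q>0$ and $0<r\le R$ *subcritical* if $\delta H>0$ on $(0,r]$. Call it *critical* if $r$ is the first zero of $\delta H$. Since zeros are simple, a limit of subcritical points with $q,p_c,r>0$ is subcritical or critical. At all such points the last equation gives $\partial m>0$, so we can define
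$$
z=\frac{a\,\delta H}{\partial m}\ge0 .
$$

For fixed $q$, introduce the vector fields
$$
X=r\partial_r,\qquad T=(\partial\lambda)^{-1}\partial,\qquad Y=X-bT
$$
on the $(r,p_c)$-plane. Direct differentiation gives
$$
\begin{aligned}
Tx&=2(1+x),& Ta&=1+a+z,& Tb&=2b+(k+1)(z-a),\\
Yx&=-2a(1+x),& Ya&=a-2a^2-x-bz,& Yb&=b[2-2a-(k+1)z],
\end{aligned}
$$
$$
[X,T]=(Ta-Tb)\,T,\qquad [X,Y]=-(3-a-kz)\,bT,\qquad Yp=-z/w .
$$
Applying the first commutator to $a$ gives
$$
\dot z=z\,[3-kz+(k-1)a-b]-G . \tag{13}
$$
At the centre $z=3s$ and $b=a+x+O(r^4)$. Hence
$$
z=3s+\tfrac15\big[(1-6s)a-(1+3s)x\big]+O(r^4). \tag{14}
$$

**Lemma 5.** *At subcritical and critical points, $kz<3$, $Tz<0$ and $Yz>0$.*

*Proof.* The bracket in (14) is negative of order $r^2$, by (4). Where $kz=3$, (13) and (4) give
$$
\dot z=(1-3s)a-x-a^2-3sb<0 .
$$
So $kz<3$.

For the other two claims, note that if $Z$ is a vector field and $Zz=0$ at a point, then at that point
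$$
Z\dot z=[(k-1)z-2-2a]\,Za-z\,Zb-Zx .
$$

At the centre, $5Tz=-(1+3s)(1+6s)<0$. At a zero of $Tz$,
$$
\begin{aligned}
XTz&=kz(1+2a)-z(3+2a+2b+2z)-2(1+a)^2-2-2x\\
&\le-1+2a-2a^2<0 .
\end{aligned}
$$
So $Tz<0$.

Near the centre,
$$
5Yz=(3-3s+18s^2)a+(18s^2+3s-1)x+O(r^4),
$$
which is positive because $x\le2a$ and $1-3s+18s^2>0$. At a zero of $Yz$ we have $\dot z=bTz<0$, and
$$
\begin{aligned}
XYz={}&[2+2a-(k-1)z](x+2a^2-a)+bz(4a+2z)\\
&+2a(1+x)-(3-a-kz)\dot z .
\end{aligned}
$$
Here $-(3-a-kz)\dot z\ge a\dot z\ge(k-1)a^2z-abz-aG$. Therefore
$$
XYz\ge2x+3ax+3a^3-(k-1)z\,(x+a^2-a).
$$
The right side is affine in $(k-1)z\in[0,3]$. It is positive at $0$. At $3$ it equals $3a(1-a+a^2)-x+3ax\ge\frac94a-2a>0$. So $Yz>0$. ∎

### The subcritical region as a graph

Fix $q>0$ and $p\ge0$, and vary $p_c>p$. The subcritical values form an open set that contains all $p_c$ close to $p$. Its boundary points in $(p,\infty)$ are critical.

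At a critical point $Yp=0$, $Yp_c<0$ and $Yz>0$. Thus, at fixed $p$, $z$ decreases through zero as $p_c$ increases. Slightly larger values of $p_c$ are not subcritical. Slightly smaller ones are, because $z$ can cross zero only downward in $r$, by (13). So the subcritical values form a single interval $(p,p^*)$, and $p^*$, if finite, is the only critical value.

At $p=0$, $p^*$ is finite. This is the known high-redshift instability (see [9]); here is a short proof. Suppose it fails. Rescale to $p_c=1$ and let $q\to0$. The solution with $q=0$ then has $\partial m>0$ and $0\le z\le3s$ for all $r$.

For $q=0$, changing $p_c$ is a rescaling. So $b-a=2p_c\,\partial\lambda>0$ and $\dot a=(b-a)Ta>0$. It follows that $m/r$ increases and $m/r<r^2\rho<3/2$. The function $\ln(r^2\rho)$ is thus bounded for $r\ge1$ and has dot derivative $2-(k+1)a$. Hence $a\to2/(k+1)$.

Now $x$ and $b=(k+1)(a-x/2)$ also converge, with $b-a\to0$ and $G\to8/(k+1)$. The right side of (13) tends to
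$$
-kz^2+\frac{5k-1}{k+1}z-\frac8{k+1}.
$$
The discriminant is $(1-42k-7k^2)/(k+1)^2<0$. This forces $z$ to become negative, a contradiction.

Since $\delta H=dM/dp_c$ at $p=0$, the rising branch is $0<p_c\le p^*$. Its stars are stable by Lemma 4.

The map $(q,p_c,r)\mapsto(H,q,p)$ is therefore a diffeomorphism from the subcritical set onto a set $\mathcal D$ that is open relative to $\{p\ge0\}$. For fixed $(q,p)$, the section of $\mathcal D$ is an interval $0<H<H^*$. On $\mathcal D$ write
$$
\lambda=\Lambda(H,q,p),\qquad p_c=P(H,q,p).
$$
Put $w_q=1/(q+(k+1)p)$. With $A,B$ evaluated at $(\Lambda,H,p)$, system (7) gives
$$
-\Lambda_p+A\Lambda_H=B-w_q,\qquad -P_p+AP_H=0 . \tag{15}
$$

Near the centre we may use $(H^{2/3},q,p)$ as smooth coordinates. There $P=p$ at $H=0$, and
$$
\Lambda=H^{2/3}\,\Phi(H^{2/3},q,p),\qquad \Phi(0,q,p)=3^{-1/3}(q+kp)\,w_q^{2/3}, \tag{16}
$$
with $\Phi$ smooth and $\Phi_q(0,q,p)>0$.

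### The key inequality

**Proposition 6.** *On $\mathcal D$ we have $\Lambda_H>0$, $\Lambda_q>0$, $P_q>0$, and*
$$
\Lambda_{qH}>0 .
$$

*Proof.* We use the notation of Section 2 for the Jacobi field $\delta$. Then $L=(r-2m)\partial_H$, $\omega=(r-2m)\Lambda_H$, and
$$
\psi=\frac az,\qquad L=\psi T+\frac{1-\psi}bX=T+\frac{1-\psi}bY . \tag{17}
$$
The function $(X/a)p=-1/w$ depends only on $p$, so $[X/a,L]$ is a multiple of $L$. Consequently
$$
XLf=aL(\dot f/a)\quad\text{at any point where }Lf=0 . \tag{18}
$$

Scale invariance gives $H\Lambda_H=2q\Lambda_q+2p\Lambda_p$. Insert (15) and use
$$
H-2pA=(r-2m)(a-n),\qquad 2pB=n,\qquad 2pw=n/\beta .
$$
The result is
$$
\Theta:=2q\Lambda_q=\Psi-\frac n\beta=a-\frac a\beta(1-\psi)-\frac n\beta\psi . \tag{19}
$$
We must prove that $\omega$, $\Theta$, $P_q$ and $L\Theta$ are positive. Note that $L(n/\beta)=0$, so $L\Theta=L\Psi$.

**Step 1: $\Theta>0$, $\omega>1/3$ and $P_q>0$.** By (12),
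$$
\dot\Theta=\beta(\eta+\omega-1)\Theta+2aqw . \tag{20}
$$
At the centre $\psi=\eta=\Theta=0$ and $\omega=1-1/\beta=(2-n)/(3-n)$. So (20) gives
$$
\Theta=\tfrac23aqw+O(r^4). \tag{21}
$$
By (20), $\Theta$ stays positive. In particular $\Psi>n/\beta\ge0$.

At the centre $\omega>1/3$, by (4). Where $\omega=1/3$,
$$
\dot\omega=\tfrac13(1+2a)-\tfrac29\beta(a+2n-2)>0,
$$
because (4) gives $\beta\le3$ and $\beta(n-1)<3/4$. So $\omega>1/3$, and $La>0$ by (9).

Differentiating (15) in $q$ gives $(P_q)'=-A_\lambda\Lambda_qP_H>0$ along each linear star. Since $P_q=0$ at the centre, $P_q>0$.

**Step 2: $Lz<0$.** Where $\psi\ge1$, this follows from (17) and Lemma 5. Near the centre it follows from (14) and (17).

At a first zero we would therefore have $\psi<1$, and (17) would give $\dot z>0$. By (13) and $kz<3$, this implies $z(3-kz)/a>\beta z-n$. Also $\beta z-n>0$, because $z>a$ and (19) can be written
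$$
\Theta=\frac\psi\beta\big[(\beta z-n)-(z-a)\big].
$$
Now (18), (13) and (9) give
$$
XLz=-\Big[\frac{z(3-kz)}a+a\Big]La-(\beta z-n)\chi<-(\beta z-n)(La+\chi).
$$
Since $\psi<1$, we have $\omega<1$, so $La+\chi=2(1-\omega)+2a\omega>0$. Thus $XLz<0$, which is impossible at a first zero.

Hence $Lz<0$, and $L\psi=L(a/z)>0$.

**Step 3: $L\Theta>0$ where $a\ge n$.** Differentiating (19) gives
$$
L\Theta=U+\frac{a-n}\beta L\psi,
$$
where
$$
U:=\omega La+(1-\omega)\chi=U_0+a\omega+(2\omega-1)\Psi,\qquad U_0=4\omega^2-5\omega+2>0 .
$$
If $\omega\ge1/2$, then $U>0$. If $\omega<1/2$ and $a\ge n$, then $\Psi\le a$, so $U\ge U_0+a(3\omega-1)>0$. Step 2 completes this case.

**Step 4: an inequality where $a<n$.** At a point with $a=n$, we have $\Theta=a(1-1/\beta)$, so $\beta>1$. There (3) gives $\dot n-\dot a=-4a(\beta-1)<0$. Hence, on the subcritical part of each star, $\{a<n\}$ is an interval starting at the centre.

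On this interval put $\tau=a/(n-a)>0$. Then
$$
\dot\tau=2\tau\,[\,n-1+(\beta-1)(1+2\tau)\,],\qquad a(1+\tau-\omega)=\tau\Psi . \tag{22}
$$
We claim that $\tau>\eta$.

Near the centre, $\psi=ka/3+O(r^4)$ and
$$
\frac{3-n}\beta=\frac{3m/r^3+p}{\rho+p}=1+\frac{ka}5+O(r^4).
$$
So $\chi=-2ka/15+O(r^4)$. Using $kn<3(2-n)$ from (4), we find
$$
\lim_{r\to0}\frac\eta\tau=n\Big(\frac{2-n}{3-n}+\frac{2k}{15}\Big)\le\frac{3(4-n^2)}{5(3-n)}<1 .
$$
The last inequality is $3n^2-5n+3>0$.

Now suppose $\tau=\eta$ at some point. By (11), (12) and (22), $\dot\tau-\dot\eta$ is affine in $\beta$ at fixed $a,n,\omega$, with slope
$$
3\eta^2+3\eta-\omega\eta+\omega+\Psi .
$$
This slope is positive because $\eta>0$ and $\omega<(\eta+2)/3$. Since $\beta>n/\Psi$, we obtain a lower bound by substituting $\beta=n/\Psi$.

Put $\ell=1+\eta-\omega$. By (22), $\ell>0$, $a=\Psi\eta/\ell$ and $n=\Psi(1+\eta)/\ell$. The substitution gives
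$$
\begin{aligned}
\ell(\dot\tau-\dot\eta)\ge{}&2\eta\,[\Psi(1+\eta)-\ell+\omega(1+2\eta)]-3\omega(\ell+2\Psi\eta)\\
&+3(1+\eta)(1-\omega)(\eta+\omega)\;=\;\eta F,
\end{aligned}
$$
where, since $\Psi=\eta+2-3\omega$,
$$
\begin{aligned}
F&=(15\omega^2-17\omega+5)+(7-11\omega)\eta+2\eta^2\\
&=2\omega-1+(\omega-1)\Psi+2\Psi^2 .
\end{aligned}
$$
For $\omega\le7/11$, the first expression is positive. For $\omega>7/11$, the second exceeds $\frac3{11}-\frac4{11}\Psi+2\Psi^2>0$. The claim follows by the first-zero argument.

**Step 5: $L\Theta>0$ where $a<n$.** This holds near the centre by (21). At a zero of $L\Theta$,
$$
0=aL\Psi=a\omega La+n(1-\omega)\chi-(n-a)\,aL\omega .
$$
With (22), this gives
$$
aL\omega=\tau U+(1-\omega)\chi=\tau U_1-(1-\omega)\eta,\qquad U_1:=U_0+(3\omega-1)\Psi>0 .
$$
Apply (18) to (20), using $La-\chi=2(1+\eta-\omega)$. We get $XL\Theta=2\beta\Theta W/a$, where
$$
W=2\tau U_1+(1-\omega)^2-2(1-\omega)\eta-\eta^2 .
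$$
It remains to show that $W>0$.

If $\eta\le0$, then $0\le-\eta<2(1-\omega)$, so $W>0$.

If $\eta>0$, Step 4 gives
$$
W>(1-\omega)^2+\eta J,\qquad J=8\omega^2-11\omega+4+3(2\omega-1)\Psi .
$$
We are done if $J\ge0$. Since $8\omega^2-11\omega+4>0$, the case $J<0$ requires $\omega<1/2$. Then $\Psi<n<3/2$, so $\eta<1$ and $J\ge8\omega^2-2\omega-\frac12$. Therefore
$$
W>(1-\omega)^2+J\ge9\omega^2-4\omega+\tfrac12>0 .
$$
The first-zero argument completes the proof. ∎

## 4. Proof of Theorem 1

Let $(\lambda(p),H(p))$ describe the stable star $S$. By Lemma 4, the Riccati equation (11) of $S$ has a solution $\omega$ that is finite for $0<r<R$.

**Step 1: matching.** As $p\uparrow p_c$, we have $\lambda/H^{2/3}\to\Phi(0,\sigma(p_c),p_c)$. By (16) and the implicit function theorem, there is a locally Lipschitz function $q(p)$ for $p$ just below $p_c$ such that
$$
(H,q,p)\in\mathcal D,\qquad \lambda=\Lambda(H,q,p),\qquad \lim_{p\uparrow p_c}q(p)=\sigma(p_c).
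$$
Using $\Lambda_q>0$, continue it to a maximal interval $(p_0,p_c)$ with $p_0\ge0$. Equations (7) and (15) give
$$
\Lambda_q\,q'=w_q-w . \tag{23}
$$

We claim that $q\ge\sigma$. Suppose $q(p_1)<\sigma(p_1)$. For $p\ge p_1$, (23) gives $dq/dp<0$ as long as $q<\sigma(p_1)$. So $q\le q(p_1)$ on $[p_1,p_c)$, contradicting the limit at $p_c$.

Hence $q\ge\sigma$ and $q'\le0$. The central pressure $\hat p=P(H,q,p)$ of the matching linear star also satisfies $\hat p'=P_qq'\le0$.

**Step 2: a subsolution.** Along $S$, put $\hat\omega=(r-2m)\Lambda_H(H,q,p)$. Differentiating (15) in $H$ gives
$$
(\Lambda_H)'=B_H+(B_\lambda-A_H)\Lambda_H-A_\lambda\Lambda_H^2+\Lambda_{qH}\,q' .
$$
Without the last term, this is the equation for the slope $\delta\lambda/\delta H$ of a Jacobi field of $S$. By Proposition 6,
$$
\dot{\hat\omega}=\mathcal R(\hat\omega)+(r-2m)\Lambda_{qH}\,\dot q\le\mathcal R(\hat\omega), \tag{24}
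$$
where $\mathcal R$ has the coefficients of $S$.

We claim that $\hat\omega\le\omega$. The difference $D=\hat\omega-\omega$ satisfies
$$
\dot D\le\mathcal R_\omega(\hat\omega)\,D-\beta(4+a-n)D^2 .
$$
If $D$ is positive at some radius, it is therefore positive at all smaller radii.

At the centre $\beta=3-n$, and (16) gives $\hat\omega\to1-1/\beta$. So $\mathcal R_\omega(\hat\omega)\to-1$ and $\beta(4+a-n)\to(3-n)(4-n)>1$. Thus $(1/D)^{\cdot}\ge1$ for small $r$. This forces $1/D\to-\infty$ as $r\to0$, a contradiction.

**Step 3: the matching reaches the surface.** As $p\downarrow p_0$, the monotone functions $q$ and $\hat p$ have limits $\bar q\ge0$ and $\bar p\ge0$.

Both limits are positive. Indeed, $\bar p=0$ would give $m\to0$ if $\bar q=0$, and $\lambda\to0$ by (5) if $\bar q>0$. Neither is possible. If $\bar q=0$, then $p_0=0$ because $q\ge\sigma$. By continuous dependence, the solution with $q=0$ and central pressure $\bar p$ would then have zero pressure at radius $R$. This was excluded in Section 3.

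So the matching points converge to a subcritical or critical point. In the critical case $z\to0$, and $\hat\omega\to+\infty$ by (17) and the definition of $\psi$.

If $p_0>0$, Step 2 excludes the critical case. In the subcritical case the implicit function theorem extends the matching, contradicting maximality. Hence $p_0=0$.

Thus $S$ has the mass and radius of a star on the rising branch of $\bar q$, with $\sigma(0+)\le\bar q\le\sigma(p_c)$. This gives $M/R\le C_s$. The function $\mathfrak c$ is strictly increasing because $\Lambda_H>0$, so $\bar q$ is unique.

**Step 4: equality.** Suppose $M/R=C_s$. Then the limit point is critical, so $\hat\omega\to\infty$ as $r\to R$.

Assume $\hat\omega(r_1)<\omega(r_1)$ for some $r_1$. Let $\tilde\omega$ solve (11) with $\tilde\omega(r_1)=\hat\omega(r_1)$. By comparison, $\hat\omega\le\tilde\omega<\omega$ on $[r_1,R)$. The Jacobi fields belonging to $\tilde\omega$ and $\omega$ then both have $\delta H=0$ at the surface. So they are proportional, a contradiction.

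Hence $\hat\omega\equiv\omega$. Since $\Lambda_{qH}>0$, (24) shows that $q$ is constant. Then (23) gives $\sigma\equiv q$ on $(0,p_c]$, and $S$ is an extremal star.

**Step 5: rest mass.** Define
$$
N=e^{-\mu}\int_0^r r^2(\rho+p)e^{\lambda+\mu}\,dr,\qquad \mathcal N(H,q,p)=\int_0^He^{\Lambda(h,q,p)}\,dh .
$$
Then $N'=r^3e^\lambda/a-wN$, and $N=M_0$ at the surface.

By (6), the first equation in (15) can be written
$$
-\partial_pe^\Lambda=\partial_H(r^3e^\Lambda/3)-w_qe^\Lambda .
$$
Integration in $H$ gives $-\mathcal N_p+A\mathcal N_H=r^3e^\Lambda/a-w_q\mathcal N$. Along $S$, (23) therefore yields
$$
(\mathcal N-N)'+w(\mathcal N-N)=(w-w_q)\Big(\mathcal N-\frac{\mathcal N_q}{\Lambda_q}\Big).
$$
We have $w\ge w_q$. Since $\Lambda_{qH}>0$, we also have $\mathcal N_q=\int_0^He^\Lambda\Lambda_q\,dh\le\Lambda_q\mathcal N$. So the right side is nonnegative.

Both $\mathcal N$ and $N$ vanish at the centre. Hence $N\le\mathcal N$, with equality for linear stars. Let $p\to0$, using dominated convergence. With $y=M/M_*(\bar q)\le1$, we obtain
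$$
\frac{M_0}M\le\frac1y\int_0^y\frac{dt}{\sqrt{1-2\mathfrak c(t)}}\le\int_0^1\frac{dt}{\sqrt{1-2\mathfrak c(t)}}=E_s .
$$
The first average is the ratio $M_0/M$ of the matching linear star. The equality $M_0/M=E_s$ forces $y=1$, and then Step 4 applies. ∎

## 5. Proof of Theorem 2

For $0<p_1<p_c$, let $(\lambda_1,H_1)$ describe the star with central pressure $p_1$.

**Step 1: $H_1<H$ for $0<p\le p_1$.** We use a Sturm-type rotation argument. Consider the vector $(\lambda-\lambda_1,H-H_1)$ on the convex set
$$
\{(p_1,p):\ 0<p_1<p_c,\ 0\le p\le p_1\}.
$$
It is continuous by Lemma 3 and (5). On the diagonal $p=p_1$ it lies in the open first quadrant. By uniqueness for (7), it never vanishes.

Let $\phi(p_1,p)$ be its continuous polar angle, with values in $(0,\pi/2)$ on the diagonal. Where $H=H_1$, (8) shows that $(H-H_1)'$ has the sign opposite to $\lambda-\lambda_1$. So, as $p$ decreases, $\phi$ crosses strictly downward whenever it meets a multiple of $\pi$.

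For small $p_1$, (5) gives $\lambda_1<\lambda$ on $[0,p_1]$, so $|\phi(p_1,0)|<\pi/2$. The mass hypothesis says that $\sin\phi(p_1,0)\ge0$ for all $p_1$. By continuity, $\phi(p_1,0)\in[0,\pi]$ for all $p_1$. The crossing rule now gives $0<\phi<\pi$ for $p>0$, as claimed.

**Step 2: $S$ is stable.** Normalize $(\lambda-\lambda_1,H-H_1)$ to unit length at $p=0$, and let $p_1\uparrow p_c$. These differences solve linear systems whose coefficients converge locally uniformly to those of the Jacobi system of $S$. A subsequence therefore converges to a Jacobi field with $\delta H\ge0$. Its zeros are simple, so $\delta H>0$ for $0<p<p_c$. By Lemma 4, $S$ is stable.

**Step 3: comparison.** Let $q(p)$ be the matching function of $S$ from Section 4. Fix $0<p_2<p_1$. Let $\tilde q$ solve (23), with the same function $H(p)$, and with $\tilde q(p_1)=q(p_1)+\epsilon$. For small $\epsilon>0$ it exists on $[p_2,p_1]$ and satisfies $\tilde q>q\ge\sigma$. It tends to $q$ as $\epsilon\to0$.

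By Step 1, $(H_1,\tilde q,p)\in\mathcal D$ for $p_2\le p<p_1$. Put
$$
K=\Lambda(H_1,\tilde q,p)-\lambda_1 .
$$
Since $\tilde q(p_1)>\sigma(p_1)$, (16) shows that $K>0$ for $p$ just below $p_1$. Equations (7), (15) and (23) give
$$
K'=c(p)K+(w-w_{\tilde q})\Big(1-\frac{\Lambda_q(H_1,\tilde q,p)}{\Lambda_q(H,\tilde q,p)}\Big).
$$
Here $c$ is formed from difference quotients of $A$ and $B$ in $\lambda$, and it is locally bounded on $[p_2,p_1)$. The last term is nonnegative, because $H_1<H$ and $\Lambda_{qH}>0$. Hence $K>0$ on $[p_2,p_1)$.

Let $\epsilon\to0$. Since $p_2$ was arbitrary,
$$
\lambda_1\le\Lambda(H_1,q,p)\le\Lambda(H,q,p)=\lambda\qquad(0<p<p_1).
$$
Letting $p\to0$ gives $M_1/R_1\le M/R$.

If $M_1<M$, then $(M_1,\bar q,0)\in\mathcal D$. Since $M\le M_*(\bar q)$, the same limit gives
$$
\frac{M_1}{R_1}\le\mathfrak c\Big(\frac{M_1}{M_*(\bar q)}\Big)\le\mathfrak c\Big(\frac{M_1}M\Big).
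$$
If $M_1=M$, the required bound is $M_1/R_1\le C_s$, which follows from $M_1/R_1\le M/R$ and Theorem 1. ∎
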